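\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Strictly Convex Drawings from a Single Quadratic Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'ar\'any and Rote on strictly convex
grid drawings of three-connected planar graphs. The drawing is obtained by
applying one quadratic map to all vertices of a Schnyder embedding. For a graph
with $n$ vertices, it fits on an $O(n)\times O(n^2)$ grid. This lowers the area
bound from $O(n^4)$ to $O(n^3)$, which is best possible.
\end{abstract}

\section{Introduction}
A crossing-free straight-line drawing of a graph is \emph{strictly convex} if
the boundary of every face, the outer one included, is a convex polygon with no
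angle of $180^\circ$.

\begin{theorem}\label{main}
Let $G$ be a three-connected planar graph with $n$ vertices.
\begin{enumerate}
\item[\rm(i)] $G$ has a strictly convex drawing on a $4n\times 204n^2$ grid.
\item[\rm(ii)] If no face has more than four edges, $G$ has a strictly convex
drawing on a $2n\times 2n$ grid.
\end{enumerate}
Both constructions take linear time.
\end{theorem}

The theorem of B\'ar\'any and Rote~\cite[Theorem~1]{br} concerns graphs whose
faces have at most $k$ edges. It provides, in linear time, a strictly convex
drawing on a grid of size $O(nw)\times O(n^2k/w)$ for every $1\le w\le k$, hence
of size $O(n^2)\times O(n^2)$ or $O(n)\times O(n^3)$, and of size
$O(n)\times O(n)$ if $k\le4$. Since $nw\ge n$ and $n^2k/w\ge n^2$,
Theorem~\ref{main} contains all of these statements, and one drawing serves for
all $w$. Neither theorem prescribes the outer face; we return to this point in
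Section~\ref{sec:conclusion}.

The idea is as follows. In a Schnyder embedding, with suitable coordinates,
every interior face is inscribed in a triangle with a horizontal top side and
two lower sides of slopes $\pm1$. For large $A$, the map
\[
(x,y)\mapsto(x,\;Ay+2y^2-x^2)
\]
bends all three sides of every such triangle outward. Thus every interior face
becomes inscribed in a strictly convex curve. Schnyder embeddings, which are
also the starting point of~\cite{br}, are the only result on graph drawing that
we use.

\paragraph{Historic context.}
Strictly convex drawings of three-connected planar graphs go back to
Tutte~\cite{tutte}. Grids of size $O(n)\times O(n)$ suffice for straight-line
drawings~\cite{fpp,schnyder}, and also for convex drawings in which straight
angles are tolerated~\cite{kant,ck,felsner,bfm}. Chrobak, Goodrich and
Tamassia~\cite{cgt} proposed to remove the straight angles by small
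displacements, and announced a grid size of $O(n^3)\times O(n^3)$.
Rote~\cite{rote} obtained $O(n^{7/3})\times O(n^{7/3})$, and B\'ar\'any and
Rote~\cite{br} reached area $O(n^4)$. Their proof uses two rounds of
perturbation and a computer-assisted count of primitive lattice vectors. See
\cite{survey} for a survey.

The work closest to ours is the simpler construction of Bekos, Gronemann,
Montecchiani and Symvonis~\cite{bgms}, which yields a
$2(n-1)\times(5n^3-4n^2)$ grid, but not the other aspect ratios or the
dependence on~$k$. They apply the map $y\mapsto 5(n-2)^2y+y^2$ to the drawing of
Kant~\cite{kant}, which leaves only horizontal straight angles, and then raise
each horizontal chain onto a parabola of its own. The use of a quadratic map on
a whole drawing is their idea. So is the device of choosing an outer face with
at most five vertices and adding dummy vertices to it. Our contribution is to
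subtract the same term $x^2$ at \emph{all} vertices, and to follow the enclosing
triangles instead of the individual angles. Then there is no second step and no
case analysis of angles. Moreover, neighboring rows bend together, so they need
not be kept $\Theta(n^2)$ apart. This saves a factor of $n$. To our knowledge,
$O(n^4)$ was the best previous bound on the area.

\section{Preliminaries: Schnyder Embeddings}
\label{sec:schnyder}

Let $H$ be a plane graph with three distinguished vertices $a_1,a_2,a_3$ on its
outer face, the \emph{corners}. It is \emph{internally three-connected} if
adding a vertex $z$ adjacent to the corners gives a three-connected graph.
Felsner's extension of Schnyder's face-counting method gives the following; see
\cite{felsner,bfm}, and for part~(b) in particular
\cite[proof of Lemma~7]{felsner} and \cite[Lemma~2]{bfm}.

\begin{theorem}[Felsner]\label{felsner}
Let $H$ be internally three-connected. In linear time, one can find a positive
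integer $N$, at most the number of interior faces, and a crossing-free
straight-line drawing of $H$ with convex faces, in which every vertex $v$ has
nonnegative integer barycentric coordinates $(v_1,v_2,v_3)$ with sum $N$, such
that:
\begin{enumerate}
\item[\rm(a)] The outer cycle is drawn as the boundary of the triangle $\Delta$
with corners $a_1=(N,0,0)$, $a_2=(0,N,0)$, $a_3=(0,0,N)$.
\item[\rm(b)] Let $F$ be an interior face, and let $m_i$ be the maximum of the
$i$-th coordinate on $F$. Then every vertex $v$ of $F$ satisfies $v_i=m_i$ for
exactly one~$i$.
\end{enumerate}
\end{theorem}

The theorem is often quoted for three-connected graphs only, but the two forms
are equivalent.\footnote{Replace $z$ by a triangle $b_1b_2b_3$ with edges
$a_ib_i$, and draw the resulting three-connected graph with this outer triangle.
Let $\{i,j,l\}=\{1,2,3\}$. On the interior face at the edge $b_jb_l$, the
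coordinates $j$ and $l$ are maximal only at $b_j$ and $b_l$. By~(b), the outer
path of $H$ from $a_j$ to $a_l$ has a constant $i$-th coordinate $\mu_i\ge1$,
and $H$ lies on the side where this coordinate is larger. Now subtract
$(\mu_1,\mu_2,\mu_3)$ from all vertices of $H$. The coordinate sum drops by at
least 3, the number of added faces.}
Part~(b) is called the Enclosing Triangle Property in~\cite{br}. It says that
each vertex of $F$ lies on exactly one side of the triangle
$T_F=\{\,v_1\le m_1,\ v_2\le m_2,\ v_3\le m_3\,\}$.

We work with the Cartesian coordinates $x=v_3-v_2$ and $y=v_1$. Then
\begin{align*}
\Delta&=\{\,(x,y): 0\le y\le N-|x|\,\},\\
T_F&=\{\,(x,y): \max(c_2-x,\;c_3+x)\le y\le m_1\,\},
\end{align*}
where $c_i=N-2m_i\ge -N$.

\section{Bending the Drawing}
\label{sec:bending}

Take a drawing as in Theorem~\ref{felsner}, and define
\[
\Phi(x,y)=\bigl(x,\,g(x,y)\bigr),\qquad g(x,y)=48Ny+2y^2-x^2 .
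\]
The \emph{bent drawing} places every vertex $v$ at the integer point $\Phi(v)$
and draws the edges straight. For an interior face $F$, let $F'$ be the polygon
formed by its boundary cycle in the bent drawing; see Figure~\ref{fig:bend}.

In the half-plane $y>-12N$, the function $g$ is strictly increasing in $y$.
Hence $\Phi$ maps this half-plane homeomorphically onto its image and preserves
orientation.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}[yshift=0.4cm]
\draw[dashed] (0,0)--(2,2)--(-2,2)--cycle;
\draw[thick,fill=black!10] (-0.5,0.5)--(0.4,0.4)--(1,1)--(1.6,1.6)--(1.2,2)
 --(0,2)--(-1.3,2)--(-1.6,1.6)--(-1.1,1.1)--cycle;
\foreach \a/\b in {-0.5/0.5,0.4/0.4,1/1,1.6/1.6,1.2/2,0/2,-1.3/2,-1.6/1.6,-1.1/1.1}
 \fill (\a,\b) circle (1.6pt);
\node at (0,1.3) {$F$};
\end{scope}
\draw[->] (2.5,1.5)--node[above]{$\Phi$}(3.5,1.5);
\begin{scope}[xshift=6cm]
\draw[dashed] plot[domain=-2:2,samples=41] (\x,{3-(\x)*(\x)/8});
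\draw[dashed] plot[domain=-2:2,samples=41] (\x,{abs(\x)+(\x)*(\x)/8});
\draw[thick,fill=black!10] (-0.5,0.531)--(0.4,0.42)--(1,1.125)--(1.6,1.92)
 --(1.2,2.82)--(0,3)--(-1.3,2.789)--(-1.6,1.92)--(-1.1,1.251)--cycle;
\foreach \a/\b in {-0.5/0.531,0.4/0.42,1/1.125,1.6/1.92,1.2/2.82,0/3,-1.3/2.789,-1.6/1.92,-1.1/1.251}
 \fill (\a,\b) circle (1.6pt);
\node at (0,1.7) {$F'$};
\end{scope}
\end{tikzpicture}
\caption{The triangle $T_F$ and its image (dashed), with the inscribed polygons.
The curvature is exaggerated.}
\label{fig:bend}
\end{figure}

\begin{lemma}\label{inner}
For every interior face $F$, the polygon $F'$ is strictly convex and has the
same orientation as~$F$.
\end{lemma}

\begin{proof}
The projection of $T_F$ to the $x$-axis is the interval
$I=[c_2-m_1,\,m_1-c_3]\subseteq[-2N,2N]$. Over $I$, the three lines bounding
$T_F$ stay in the range $y\ge-3N$, where $g$ increases with $y$. Therefore
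\[
\Phi(T_F)=\bigl\{\,(x,Y): x\in I,\ \
\max\bigl(g(x,c_2-x),\,g(x,c_3+x)\bigr)\le Y\le g(x,m_1)\,\bigr\}.
\]
The coefficient of $x^2$ is $+1$ in the quadratic polynomials $g(x,c_2-x)$ and
$g(x,c_3+x)$, and it is $-1$ in $g(x,m_1)$. So the lower bound on $Y$ is a
strictly convex function, the upper bound is strictly concave, and the two agree
at the ends of $I$. Thus $\Phi(T_F)$ is a convex set whose boundary contains no
segment. The vertices of $F$ lie in cyclic order on the boundary of $T_F$. Their
images lie in the same cyclic order on the boundary of $\Phi(T_F)$, and hence
form a strictly convex polygon with the same orientation.
\end{proof}

\begin{lemma}\label{plane}
The bent drawing is crossing-free, and its interior faces are the polygons~$F'$.
\end{lemma}

\begin{proof}
Extend $v\mapsto\Phi(v)$ linearly along each edge. This gives a map
$p\mapsto p'$ from the points of the old drawing to those of the bent drawing,
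and it preserves $x$-coordinates. We claim that if $p$ lies vertically below
$q$, then $p'$ lies strictly below $q'$.

The segment $pq$ lies in $\Delta$, so the old drawing cuts it into finitely many
pieces, each contained in a closed interior face. We may therefore assume that
$p$ and $q$ are on the boundary of one interior face $F$. A counterclockwise
walk around a convex polygon moves right on the lower boundary, up on a vertical
side at the right end, left on the upper boundary, and down on a vertical side
at the left end. Hence the $x$-coordinates along this walk determine which of
two boundary points on a vertical line is the lower one. By Lemma~\ref{inner},
$p\mapsto p'$ takes the counterclockwise walk around $F$ to the counterclockwise
walk around the convex polygon $F'$. This proves the claim.

It follows that $p\mapsto p'$ is injective. Also, no point of the bent drawing
lies in the interior of $F'$, because it would come from a point in the interior
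of~$F$.
\end{proof}

\section{The Outer Face}
\label{sec:outer}

The triangle $\Delta$ points upward, and $\Phi$ bends its sides inward. We
therefore arrange that the angles of the outer cycle of $G$ are far from
$180^\circ$ before we bend.

Let $G$ have $f$ faces. Choose a face with the smallest number $h$ of edges as
the outer face, and call its boundary cycle $C$. Since all degrees are at
least~3, Euler's formula gives $h\le5$ and $(h-2)f\le 2n-4$.

To attach a \emph{ladder} to an edge $uv$ of $C$, add a path of $2f$ edges from
$u$ to $v$ in the outer face. Its middle vertex is the \emph{tip}, and its two
halves are the \emph{rails}. Then join every two new vertices that have the same
distance from the tip by an edge, a \emph{rung}. A ladder creates $f$ interior
faces.

Let $H$ arise from $G$ by attaching ladders to $h-3$ vertex-disjoint edges of
$C$. As the three corners, we take the $h-3$ tips and the $6-h$ vertices of $C$
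that belong to no ladder. We let $a_1$ be one of the latter.

The graph $H$ is internally three-connected. Indeed, after adding $z$, every
vertex outside $G$ has three paths to $G$ that are disjoint apart from their
start. From $z$, go to the three corners, and from a tip continue down a rail.
From a new ladder vertex, go down the two rails (using its rung, unless it is
the tip), and go via the tip and $z$ to $a_1$. If two vertices are deleted, the
rest of $G$ stays connected, and every other remaining vertex keeps a path to
it.

We draw $H$ by Theorem~\ref{felsner}. It has $f-1+(h-3)f<(h-2)f$ interior
faces, so
\begin{equation}\label{size}
N<2n\qquad\text{and}\qquad N<3f .
\end{equation}

\begin{lemma}\label{outer}
The cycle $C$ is a strictly convex polygon, both before and after bending.
\end{lemma}

\begin{proof}
Let $\delta=\arcsin\frac16$. The triangle $\Delta$ has angles
$45^\circ,45^\circ,90^\circ$ and diameter $2N$. By
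Theorem~\ref{felsner}(a), the polygon $C$ is obtained from $\Delta$ by cutting
off, for each ladder, the triangle $uav$ formed by its base $uv$ and its tip
$a$. Each of the sides $au$ and $av$ consists of $f$ edges. These have length at
least $\sqrt2$, because $x+y\equiv N\pmod 2$ at every vertex. By the law of
sines and~\eqref{size},
\[
\sin\angle auv=\frac{|av|\,\sin\angle uav}{|uv|}
\ge\frac{\sqrt2f\cdot(1/\sqrt2)}{2N}>\frac16,
\]
and likewise at $v$. The angles of $C$ at $u$ and $v$ are the supplements of
these angles. Hence, before bending, $C$ is a convex polygon with all angles
between $\delta$ and $180^\circ-\delta$.

Now compress the bent drawing vertically by the factor $48N$, which does not
affect convexity. Then $\Phi$ becomes $(x,y)\mapsto(x,\,y+d(x,y))$ with
$d(x,y)=(2y^2-x^2)/(48N)$. On $\Delta$ we have
\[
|\nabla d|\le\frac{2|x|+4y}{48N}\le\frac1{12}.
\]
So every edge vector $e$ changes by a vector of length at most $|e|/12$, and its
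direction changes by at most $\arcsin\frac1{12}<\delta/2$. Every angle of $C$
changes by less than $\delta$ and stays strictly between $0^\circ$ and
$180^\circ$. By Lemma~\ref{plane} the polygon remains simple, and so it is
strictly convex.
\end{proof}

\paragraph{Wrap-up.}
To prove Theorem~\ref{main}(i), bend the drawing of $H$ and delete the vertices
that are not in $G$. By Lemmas~\ref{inner}--\ref{outer}, the result is a
strictly convex drawing of $G$. On $\Delta$ we have $|x|\le N$ and
$-N^2\le g\le50N^2$. By~\eqref{size}, the width is at most $2N<4n$ and the
height is at most $51N^2<204n^2$.

For part~(ii), we delete the same vertices but do not bend. The outer cycle is
strictly convex by Lemma~\ref{outer}. So are the interior faces, as already
observed in~\cite{br}: three collinear vertices of $F$ would lie on one side of
$T_F$, and by Theorem~\ref{felsner}(b) the other two sides would contribute a
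fourth and a fifth vertex. The coordinates $(v_1,v_2)$ give an affine image of
this drawing on an $N\times N$ grid.

The algorithm embeds $G$, finds a smallest face, adds $O(n)$ vertices and edges,
computes one Schnyder embedding, and evaluates $\Phi$ at most once per vertex.
Each of these steps takes linear time. \qed

\section{Conclusion}
\label{sec:conclusion}

We chose the constants to keep the estimates short. The coefficient $48N$ is
dictated by Lemma~\ref{outer}; the interior faces need only that $g$ increases
with $y$ in the relevant range.

\paragraph{Lower Bounds.}
A strictly convex lattice polygon with $m$ vertices has area
$\Omega(m^3)$~\cite{andrews,bt}, and every embedding of the wheel with $n$
vertices has a face with $n-1$ edges. The worst-case area of strictly convex
grid drawings of three-connected planar graphs is therefore $\Theta(n^3)$.
B\'ar\'any and Rote~\cite{br} showed that local perturbations of an
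$O(n)\times O(n)$ drawing cannot go below area $\Omega(n^4)$. Our map is not
local: measured in the original grid, the displacement $d$ reaches order~$n$.

\paragraph{Extensions.}
The construction in~\cite{br} can accommodate any given outer face, although
this is not part of the statement of their theorem. Like~\cite{bgms}, we use the
freedom to choose a short one. We do not know whether area $O(n^3)$ can be
achieved for every prescribed outer face, or whether it can be achieved on a
square grid of side $O(n^{3/2})$.

\end{document}
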